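\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assum}{Assumption}
\newtheorem{cond}{Condition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\T}{^{\rm T}}

\begin{document}
\title{\bf\large Subgroup Mediation Effects with Semi-Competing Risks Data:\\ Sharp Identification and Estimation without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When death can preclude an intermediate event, natural direct and indirect effects can be defined among subjects who would have that event under either treatment. Gao, Xia and Chan identified these effects assuming that treatment never induces the event, that the distributions in different principal strata are linked by known functions, and that follow-up covers the whole lifetime. We remove all three assumptions and determine exactly what the data reveal. The identified set of the effect curves on any finite time grid is convex, and we give its bounds through an explicit dual formula, both conditionally on covariates and marginally. We then consider proportional hazards within four strata. If the time to the intermediate event and the residual lifetime are dependent in one arm, the identified set has at most four points, and generically it has one. This requires no covariates and holds for arbitrarily short follow-up. In the corresponding regression model, the nonparametric maximum likelihood estimator is consistent, asymptotically normal and efficient under a generic separation condition.
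\end{abstract}

\section{INTRODUCTION}

A treatment may lengthen survival by delaying an intermediate event, such as cancer progression, or through other pathways. Mediation analysis separates the two contributions. If death censors the intermediate event, the data have a semi-competing risks structure (Fine et al.\ 2001), and some subjects have no mediator at all. Huang (2021) and Deng et al.\ (2024) address this by formulating mediation for counting processes. Gao, Xia and Chan (2020) use principal stratification (Frangakis and Rubin 2002). They define natural effects in the stratum of subjects who would have the intermediate event under either treatment.

Their identification theorem needs three restrictions besides ignorability and independent censoring. The first is monotonicity: nobody has the event under treatment but not under control. The second is that the distributions in different strata are known transformations of one another. The third is that the support of the censoring time covers that of the lifetime. Their regression theory also assumes monotonicity, and it tells the strata apart through differences in covariate effects. They leave the problem with a fourth stratum open, noting that interval identification under a regression model often leads to a complicated solution set.

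For total effects in a principal stratum, sharp bounds follow by trimming (Horowitz and Manski 1995; Zhang and Rubin 2003; Imai 2008). Semenova et al.\ (2026) aggregate such bounds over covariates without monotonicity, and Ohnishi (2026) bounds population and principal effects under latent sequential ignorability. For semi-competing risks, Nevo and Gorfine (2022) bound total effects in the same strata as ours, under monotonicity with the arms reversed, and obtain point identification from a frailty model with a sensitivity parameter. Cheng and Li (2025) identify mediation effects within principal strata using principal ignorability, and Tong et al.\ (2025) combine principal ignorability with a sensitivity parameter in place of monotonicity. Zhang et al.\ (2009) fit parametric mixtures with four strata. Torrini et al.\ (2026) identify a Cox mixture for a single event time, using conditional monotonicity, sufficient follow-up and continuous covariates. To our knowledge, the problem left open by Gao et al.\ has not been solved. The obstacle to trimming is that both arms must be trimmed, and the mediation formula is then neither linear, convex nor concave in the trimming weights.

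In this paper we solve the nonparametric problem completely and the proportional hazards problem for generic parameter values. Sections 2.1 and 2.2 give the setting. Section 2.3 gives the exact identified set when all three restrictions are removed. Section 2.4 shows that proportional hazards reduce this set to at most four points, and generically to one. Sections 2.5 and 2.6 treat estimation with four strata. Section 3 works out an example in closed form, and Section 4 lists what remains open. Proofs are in the Appendix.

\section{Methods}
\subsection{Notation for Observed Data}

Let $A\in\{0,1\}$ be the treatment and $X\in\R^p$ the baseline covariates, where $p=0$ is allowed. Let $T<\infty$ be the time of death and $M$ the time of the intermediate event, so that either $0<M\le T$ or $M=\infty$. With censoring time $C$, the observation consists of $A$, $X$ and
\[
Y=\min(T,C),\quad \Delta^T=I(T\le C),\quad Z=\min(M,Y),\quad \Delta^M=I(M\le Y).
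\]

\subsection{Counterfactuals and Causal Estimands}

Let $M(a)$ and $T(a,m)$ be the counterfactual times, and write $T(a)=T(a,M(a))$. There are four strata:
\begin{enumerate}
\item $U=1$: $M(0)<\infty$ and $M(1)<\infty$ (always susceptible);
\item $U=2$: $M(0)<\infty$ and $M(1)=\infty$ (prevented);
\item $U=3$: $M(0)=M(1)=\infty$ (never susceptible);
\item $U=4$: $M(0)=\infty$ and $M(1)<\infty$ (induced).
\end{enumerate}
The strata susceptible in arm $a$ are $\cS_0=\{1,2\}$ and $\cS_1=\{1,4\}$. Put $\pi_u=\Pr(U=u\mid X=x)$. Monotonicity is the statement $\pi_4=0$. The estimands are those of Gao et al.\ (2020):
\begin{align*}
NDE(t;x)&=\Pr\{T(1,M(0))\ge t\mid x,U=1\}-\Pr\{T(0)\ge t\mid x,U=1\},\\
NIE(t;x)&=\Pr\{T(1)\ge t\mid x,U=1\}-\Pr\{T(1,M(0))\ge t\mid x,U=1\},\\
TE_u(t;x)&=\Pr\{T(1)\ge t\mid x,U=u\}-\Pr\{T(0)\ge t\mid x,U=u\}.
\end{align*}
The marginal effects omit the conditioning on $x$. Each effect is defined when its stratum has positive probability.

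\subsection{Identification}

We keep the following assumptions, in which $a,a^*\in\{0,1\}$.

\begin{assum}
$M=M(A)$ and $T=T(A)$. Each $T(a,M(a^*))$ is finite, and it is at least $M(a^*)$ when $M(a^*)<\infty$.
\end{assum}
\begin{assum}
$0<\Pr(A=1\mid X)<1$, and $\{U,M(a^*),T(a,M(a^*))\}\perp A\mid X$.
\end{assum}
\begin{assum}
Given $X$ and $U=1$, there is for each $a$ a Markov kernel $\kappa_a(m,\cdot)$, carried by $[m,\infty)$, that is a conditional law of $T(a,M(a^*))$ given $M(a^*)=m$ for both values of $a^*$.
\end{assum}
\begin{assum}
$C\perp(M,T)\mid A,X$. The follow-up window $J=\{s\ge0:\Pr(C\ge s\mid A,X)>0\}$ is a nondegenerate interval that does not depend on $(A,X)$. Given $(A,X)$, $M$ has a density on $J$.
\end{assum}

Assumptions 1--3 are the consistency, ordering and within-stratum ignorability assumptions of Gao et al. Assumption 4 allows any length of follow-up.

Fix $x$ and a grid $0=t_0<t_1<\dots<t_L$ in $J$. Put $t_{L+1}=\infty$ and $I_l=[t_{l-1},t_l)$. The values of $(M,T)$ are partitioned into the cells
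\[
E_l=\{M\in J,\,T\in I_l\},\qquad D_l=\{M=\infty,\,T\in I_l\cap J\},\qquad N=\{M\notin J,\,T\notin J\},
\]
where $l=1,\dots,L+1$. Subjects in $N$ are alive and event-free at the end of follow-up, so their susceptibility is unknown. Let $P_a(B)$ be the probability of cell $B$ given $A=a$ and $X=x$. Let $f_{al}$ be the density of $m\mapsto\Pr(M\le m,T\in I_l\mid A=a,x)$ on $J$. Both are identified, by the product-limit formula and inverse weighting for censoring.

The unknown quantities are
\[
\gamma_{au}(B)=\Pr\{U=u,\ (M(a),T(a))\in B\mid x\},\qquad \rho_l=\Pr\{U=1,\ T(1,M(0))\in I_l\mid x\}\quad(l\le L).
\]
They determine all the effects on the grid:
\begin{equation}\label{eq:lin}
\begin{split}
\pi_1NDE(t_k;x)&=\sum_{l\le k}\{\gamma_{01}(E_l)-\rho_l\},\qquad
\pi_1NIE(t_k;x)=\sum_{l\le k}\{\rho_l-\gamma_{11}(E_l)\},\\
\pi_uTE_u(t_k;x)&=\sum_{l\le k}\{\gamma_{0u}(E_l\cup D_l)-\gamma_{1u}(E_l\cup D_l)\}.
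\end{split}
\end{equation}
The array $\gamma$ lies in the polytope $\Gamma(x)$ of nonnegative arrays that satisfy
\begin{gather*}
\sum_u\gamma_{au}(B)=P_a(B),\qquad \sum_B\gamma_{0u}(B)=\sum_B\gamma_{1u}(B)\ (=\pi_u),\\
\gamma_{au}(D_l)=0\ \text{ for }u\in\cS_a,\qquad \gamma_{au}(E_l)=0\ \text{ for }u\notin\cS_a.
\end{gather*}

Let $\Sigma(m)$ be the set of probability vectors $\sigma\in\R^{L+1}$ with $\sigma_l=0$ whenever $t_l\le m$. For $\zeta_0,\zeta_1\in\R^{L+1}$ and $b\in\R^L$, write $b\T\sigma=\sum_{l\le L}b_l\sigma_l$ and define
\begin{align}
H(m;\zeta,b)&=\max_{\sigma\in\Sigma(m)}\Big[\sum_lf_{0l}(m)(\zeta_{0l}+b\T\sigma)_++(\zeta_1\T\sigma)_+\min_{l:\,\sigma_l>0}\frac{f_{1l}(m)}{\sigma_l}\Big],\label{eq:H}\\
V(c,b;x)&=\inf_\zeta\Big[\int_JH(m;\zeta,b)\,dm+\max_{\gamma\in\Gamma(x)}\Big\{c\T\gamma-\sum_{a,l}\zeta_{al}\gamma_{a1}(E_l)\Big\}\Big].\label{eq:V}
\end{align}
The infimum in (\ref{eq:V}) is a finite-dimensional convex problem that involves only identified quantities. For a linear form $W=c\T\gamma+b\T\rho$ we also write $V(W;x)$ for $V(c,b;x)$.

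\begin{thm}\label{thm:sharp}
Under Assumptions 1--4, $V(\cdot\,;x)$ is the support function of a nonempty compact convex set $\cK(x)$, and the following hold.
\begin{enumerate}
\item[(a)] A measurable function $x\mapsto(\gamma(x),\rho(x))$ is generated by some distribution that satisfies Assumptions 1--4 and reproduces the law of the observed data if and only if $(\gamma(x),\rho(x))\in\cK(x)$ for almost every $x$.
\item[(b)] The identified set of $E\{(\gamma(X),\rho(X))\}$ is the compact convex set with support function $E\,V(c,b;X)$.
\item[(c)] The joint identified set of the direct and indirect effects at $t_1,\dots,t_L$ is convex, both conditionally and marginally. If a marginal effect is $E(W)/E(\pi_u)$, with $W$ taken from (\ref{eq:lin}), its sharp upper bound is
\[
\inf\{\vartheta:\ E\,V(W-\vartheta\pi_u;X)\le0\}.
\]
The lower bound is minus the upper bound for $-W$. Omitting the expectations gives the conditional bounds.
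\end{enumerate}
\end{thm}

The proof is in Appendix A.1. The use of integrals of random sets to describe identified sets follows Beresteanu et al.\ (2011). The reduction of a ratio to a scalar equation is due to Dinkelbach (1967) and is used for principal strata by Semenova et al.\ (2026).

\begin{rem}
For a single time point ($L=1$), $H$ has a closed form. For $m\ge t_1$ only $\sigma_1=0$ is allowed. For $m<t_1$, the maximum in (\ref{eq:H}) is attained at one of the values
\[
\sigma_1=0,\quad 1,\quad \frac{f_{11}}{f_{11}+f_{12}},\quad \Big(\frac{\zeta_{12}f_{11}}{bG}\Big)^{1/2},\quad 1-\Big(\frac{-\zeta_{11}f_{12}}{bG}\Big)^{1/2},\qquad G\in\{f_{01},f_{02},f_{01}+f_{02}\},
\]
that are defined and lie in $[0,1]$. To see this, expand the positive parts as maxima and differentiate on each side of $f_{11}/(f_{11}+f_{12})$.
\end{rem}

\begin{rem}
Linear restrictions on $\gamma$ can be added to $\Gamma(x)$ without changing the proof. Imposing $\pi_4=0$ gives the sharp set for the three strata of Gao et al.\ without their other two restrictions. Imposing a cap on $\pi_4$ gives a sharp sensitivity analysis for monotonicity.
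\end{rem}

\begin{rem}\label{rem:overlap}
Assumption 3 does not require the laws of $M(0)$ and $M(1)$ to overlap in stratum 1. Suppose $f_{1l}(m)>0$ whenever $m<\min(t_l,t_L)$. Then requiring the law of $M(1)$ to dominate that of $M(0)$ on $(0,t_L)$ leaves the closure of the identified set unchanged; see the end of Appendix A.1.
\end{rem}

\subsection{Modeling Assumptions}

We now add the fourth stratum to the proportional hazards structure of Gao et al. Fix $x$ with $\pi_1>0$. For $u\in\cS_a$, suppose that, given $U=u$ and $X=x$,
\begin{equation}\label{eq:PH}
M(a)\ \text{and}\ T(a)-M(a)\ \text{are independent, with cumulative hazards}\ \mu_{ua}\Lambda_1\ \text{and}\ \nu_{ua}\Lambda_2 .
\end{equation}
The multipliers $\mu_{ua},\nu_{ua}$ are positive, and $\Lambda_1,\Lambda_2$ increase continuously and strictly from $0$ to $\infty$ on $[0,\infty)$. All of these are unknown and may depend on $x$ in any way. No model is imposed on subjects who are not susceptible.

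In stratum 1 the laws of $M(0)$ and $M(1)$ have the same null sets. Assumption 3 therefore gives
\begin{equation}\label{eq:med}
\Pr\{T(a,M(a^*))<t\mid x,U=1\}=\int_0^t\{1-e^{-\nu_{1a}\Lambda_2(t-m)}\}\,d\{1-e^{-\mu_{1a^*}\Lambda_1(m)}\}.
\end{equation}
Let $\delta_\xi$ denote a point mass and $|G|$ the total mass of a measure $G$. Put
\[
G_a=\sum_{u\in\cS_a}\pi_u\delta_{(\mu_{ua},\nu_{ua})},\qquad \xi_a=(\mu_{1a},\nu_{1a}).
\]

\begin{thm}\label{thm:PH}
Suppose Assumptions 1--4 and model (\ref{eq:PH}) hold. Suppose that in at least one arm, $M$ and $T-M$ are dependent given $X=x$ and $M<\infty$. Then, however short $J$ is, the following hold.
\begin{enumerate}
\item[(a)] The functions $\Lambda_1,\Lambda_2$ on $J$ and the measures $G_0,G_1$ are identified, up to moving a constant factor between each $\Lambda_k$ and its multipliers.
\item[(b)] With these factors fixed, the identified set of $(\pi_1,\xi_0,\xi_1)$ consists exactly of the triples with $\pi_1>0$ and $\pi_1\ge|G_0|+|G_1|-1$ for which each $G_a-\pi_1\delta_{\xi_a}$ is a nonnegative measure with at most one atom. There are at most four such triples, and hence at most four pairs of curves $NDE(\cdot;x),NIE(\cdot;x)$ on $J$.
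\item[(c)] If each $G_a$ has two atoms and $\pi_1,\pi_2,\pi_4$ are distinct, then $\pi_1,\dots,\pi_4$ and both curves are point identified.
\end{enumerate}
\end{thm}

The proof is in Appendix A.2. It shows that the dependence condition holds in arm $a$ exactly when both strata in $\cS_a$ have positive probability and differ in both $\mu$ and $\nu$. The condition is thus generic, and it can be checked from the observed law. That a second duration can substitute for covariates is known from Honor\'e (1993). A mixture of two bivariate product laws is not identified nonparametrically (Hall and Zhou 2003), and here proportionality removes the remaining freedom.

\begin{rem}
The dependence condition cannot be dropped. Take all $\pi_u=1/4$, all $\mu_{ua}=1$, $\nu_{10}=\nu_{41}=1$ and $\nu_{20}=\nu_{11}=c$. Define $\Lambda_2$ by $e^{-\Lambda_2(r)}+e^{-c\Lambda_2(r)}=2e^{-r}$. The observed law does not depend on $c$. By (\ref{eq:med}), $NDE(t)$ is continuous in $c$, zero at $c=1$ and negative for $c>1$. The identified set therefore contains an interval.
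\end{rem}

\subsection{Nonparametric Maximum Likelihood Estimation}

For estimation, let the baseline hazards be free of $x$. For $u\notin\cS_a$, let $T(a)$ have cumulative hazard $\chi_{ua}\Lambda_3$ in stratum $u$. With $\tilde x=(1,x\T)\T$, take
\begin{equation}\label{eq:reg}
\pi_u\propto e^{\alpha_u\T\tilde x},\qquad \mu_{ua}=e^{\eta_{1ua}\T\tilde x},\qquad \nu_{ua}=e^{\eta_{2ua}\T\tilde x},\qquad \chi_{ua}=e^{\eta_{3ua}\T\tilde x}.
\end{equation}
We normalize by setting $\alpha_3$ and the intercepts of $\eta_{110},\eta_{210},\eta_{330}$ to zero. The free coefficients form $\theta\in\R^d$. Further linear restrictions, such as slopes shared by the two arms, may be imposed.

Let $J=[0,\tau]$ and $\tau_1=\tau_3=\tau$. Censor the residual lifetime at a fixed $\tau_2<\tau$, so that its risk set does not vanish. Define
\begin{gather*}
Z_1=Z_3=Z,\qquad Z_2=\Delta^M\min(Y-Z,\tau_2),\\
\Delta_1=\Delta^M,\qquad \Delta_2=\Delta^M\Delta^TI(Y-Z\le\tau_2),\qquad \Delta_3=(1-\Delta^M)\Delta^T.
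\end{gather*}
With $\lambda_k=\Lambda_k'$, one subject has likelihood $\cL=\prod_k\lambda_k(Z_k)^{\Delta_k}\,\Psi(\theta,\Lambda)$, where
\[
\Psi=(1-\Delta_3)\sum_{u\in\cS_A}\pi_u\mu_{uA}^{\Delta_1}\nu_{uA}^{\Delta_2}e^{-\mu_{uA}\Lambda_1(Z_1)-\nu_{uA}\Lambda_2(Z_2)}
+(1-\Delta_1)\sum_{u\notin\cS_A}\pi_u\chi_{uA}^{\Delta_3}e^{-\chi_{uA}\Lambda_3(Z_3)} .
\]
For $n$ independent subjects, replace $\lambda_k(Z_k)$ by the jump $\Lambda_k\{Z_k\}$. Let $(\hat\theta,\hat\Lambda)$ maximize the product of these likelihoods over $\theta\in\Theta$ and over all step functions with jumps at the observed event times. No bound is placed on $\Lambda$.

The conditional effects are estimated by substituting $(\hat\theta,\hat\Lambda)$ in (\ref{eq:med}) and its analogues for the other strata. The marginal effects in stratum $u$ are estimated by averaging over the $X_i$ with weights $\hat\pi_u(X_i)$.

\subsection{Asymptotic Properties}

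Let $\theta_0$ and $\Lambda_{k0}$ denote the true values.

\begin{thm}\label{thm:asy}
Suppose Assumptions 1--4, the model of Section 2.5, and Conditions 1--3 in Appendix B hold. Then, almost surely, $(\hat\theta,\hat\Lambda)$ exists for large $n$ and
\[
\|\hat\theta-\theta_0\|+\sum_{k=1}^3\sup_{[0,\tau_k]}|\hat\Lambda_k-\Lambda_{k0}|\to0 .
\]
The process $\sqrt n(\hat\theta-\theta_0,\hat\Lambda-\Lambda_0)$ converges weakly in $\R^d\times\prod_k\ell^\infty[0,\tau_k]$ to a centered Gaussian process, and $\hat\theta$ is semiparametrically efficient for the data of Section 2.5. For each $t\le\tau_2$, the estimators of the conditional and marginal $NDE$, $NIE$ and $TE_1,\dots,TE_4$ are consistent and asymptotically normal.
\end{thm}

Conditions 1 and 2 are the usual regularity conditions. Condition 3 asks that the strata be separated. If $X$ does not lie on a hyperplane, it holds in model (\ref{eq:reg}) for every $\theta_0$ outside a closed set of Lebesgue measure zero. The covariates may be discrete or absent.

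\section{An Exact Example}

Suppose there are no covariates, $J=[0,\infty)$, and the two arms have the same observed law. Let $\Pr(M<\infty)=q\in[4/5,1)$. Given $M<\infty$, let $M$ be uniform on $(0,1)$ with $\Pr(T<1\mid M)=1/2$. Under monotonicity all effects in stratum 1 vanish. Without it, the identified sets at $t=1$ are exactly
\begin{equation}\label{eq:ex}
|TE_1|\le\beta,\qquad |NDE|\le3\beta/2,\qquad |NIE|\le\beta/2,\qquad\text{where }\beta=\frac{1-q}{2q-1}.
\end{equation}

To verify this, use the notation of Appendix A.1 with $L=1$, and divide all densities by $q$, so that $f_{al}=1/2$ on $(0,1)$. Put $d_a=1-|g_a|$. Then $\int d_a=\epsilon$, where $\epsilon=1-\pi_1/q\le(1-q)/q$. The constraints give
\[
\big|g_{a1}-|g_a|/2\big|\le d_a/2,\qquad |\sigma_1-1/2|\le\min\Big\{\frac12,\frac{d_1}{2(1-d_1)}\Big\}.
\]
It follows that $|g_0|\,|\sigma_1-1/2|\le d_1$ and $|d_1-d_0|\,|\sigma_1-1/2|\le d_1/2$. The bounds in (\ref{eq:ex}) now follow from
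\begin{gather*}
(1-\epsilon)TE_1=\int(g_{01}-g_{11}),\qquad (1-\epsilon)NDE=\int(g_{01}-|g_0|\sigma_1),\\
(1-\epsilon)NIE=\int(d_1-d_0)(\sigma_1-1/2).
\end{gather*}
For attainment, take $\epsilon=(1-q)/q$ and two disjoint subsets of $(0,1)$ of length $2\epsilon$. Assign to stratum 2 the control subjects with $M$ in the first set and $T\ge1$. Assign to stratum 4 the treated subjects with $M$ in the second set and $T<1$. This gives $(TE_1,NDE,NIE)=(\beta,3\beta/2,-\beta/2)$. Exchanging deaths and survivors reverses the signs, and convexity gives the intermediate values.

For $q=0.9$ the three bounds are $1/8$, $3/16$ and $1/16$. Thus the direct effect can lie outside the trimming bounds for the total effect, while the indirect effect is confined to half their width.

\section{Discussion}

Theorem \ref{thm:sharp} gives all that the data say about the subgroup effects under ignorability and independent censoring. Theorems \ref{thm:PH} and \ref{thm:asy} show that proportional hazards generically restore point identification and regular estimation when monotonicity fails. That gain relies on (\ref{eq:PH}), which attributes all dependence between $M$ and $T-M$ to the strata. It is therefore sensible to report the bounds together with the model-based estimates.

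Several questions are not settled here. We give no confidence procedure for the nonparametric bounds. We do not classify the exceptional case of model (\ref{eq:PH}) in which $M$ and $T-M$ are independent in both arms. Condition 3 is sufficient for Theorem \ref{thm:asy}, but we do not claim that it is necessary. That theorem also requires all four strata to be present, so it does not cover the boundary $\pi_4=0$. We report no simulations, and estimation may be imprecise when the strata are close.

\appendix
\section{Identification of Stratum-Specific Effects}
\subsection{Proof of Theorem \ref{thm:sharp}}

For a nonnegative vector $g$ write $|g|=\sum_lg_l$. For $m\in J$, define the nonempty compact set
\[
\cD(m)=\{(g_0,g_1,\sigma):\ 0\le g_{al}\le f_{al}(m),\ \sigma\in\Sigma(m),\ g_1=|g_1|\sigma\}.
\]
Let $\cK(x)$ be the set of $(\gamma,\rho)$ with $\gamma\in\Gamma(x)$ for which some measurable selection $(g_0,g_1,\sigma)(m)\in\cD(m)$ satisfies
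\begin{equation}\label{eq:primal}
\gamma_{a1}(E_l)=\int_Jg_{al}\,dm\quad(a=0,1;\ l\le L+1),\qquad \rho_l=\int_J|g_0|\sigma_l\,dm\quad(l\le L).
\end{equation}

\paragraph{Necessity.}
Assumptions 1 and 2 give $\gamma\in\Gamma(x)$. Let $g_{al}$ be the density of $m\mapsto\Pr\{U=1,M(a)\le m,T(a)\in I_l\mid x\}$, so that $0\le g_{al}\le f_{al}$. Put $\sigma_l(m)=\kappa_1(m,I_l)$. Assumption 3 with $a=a^*=1$ gives $g_1=|g_1|\sigma$ almost everywhere. With $a=1$ and $a^*=0$ it gives the formula for $\rho_l$, because $M(0)\notin J$ forces $T(1,M(0))>t_L$. Hence the true value lies in $\cK(x)$, which is therefore nonempty.

\paragraph{Sufficiency.}
Let $(\gamma(x),\rho(x))\in\cK(x)$ be measurable. The selection in (\ref{eq:primal}) can be taken jointly measurable in $(m,x)$. Indeed, the pairs consisting of $x$ and an admissible selection form a Borel subset of $\R^p\times L^0(J)$ with nonempty sections, so von Neumann's measurable selection theorem applies.

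Let $Q_a$ be the true law of $(M,T)$ given $A=a$ and $X=x$. Define measures $Q_{au}$ as follows.
\begin{itemize}
\item On $E_l$, give the fraction $g_{al}(M)/f_{al}(M)$ of $Q_a$ to stratum 1, and the rest to the other stratum in $\cS_a$.
\item On $D_l$, give the fraction $\gamma_{au}(D_l)/P_a(D_l)$ of $Q_a$ to stratum $u$.
\item On $N$, which is empty if $J=[0,\infty)$, fix a finite $s\notin J$. Put mass $\gamma_{au}(N)$ at $(s,s)$ if $u\in\cS_a$, and at $(\infty,s)$ otherwise.
\end{itemize}
Then $Q_{au}$ has cell masses $\gamma_{au}$ and total mass $\pi_u$, and $\sum_uQ_{au}$ agrees with $Q_a$ outside $N$.

Let $\kappa_{au}(m,\cdot)$ be a conditional law of $T$ given $M=m$ under $Q_{au}$, chosen to be carried by $[m,\infty)$ for finite $m$ and by $(0,\infty)$ for $m=\infty$. Where $|g_1(m)|>0$, we have $\kappa_{11}(m,I_l)=\sigma_l(m)$ almost everywhere. The set of $m\in J$ with $|g_1(m)|=0$ is $Q_{11}$-null, and there we choose
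\[
\kappa_{11}(m,\cdot)=\sum_l\sigma_l(m)\,\delta_{\max(m,t_{l-1})}.
\]

Given $X$, draw $U$ with probabilities $\pi_u$. Draw $M(0)$ and $M(1)$ independently from the normalized first marginals of $Q_{0U}$ and $Q_{1U}$. Let $T(a,m)$ be the quantile of $\kappa_{aU}(m,\cdot)$ at an independent uniform variable. Finally draw $(A,C)$ from its true law given $X$, independently of the rest. Assumptions 1--4 hold by construction. The observed law is unchanged, because a subject in $N$ is censored before either event wherever in $N$ that subject lies. By (\ref{eq:primal}), this distribution has the prescribed $(\gamma,\rho)$. This proves (a) for the set $\cK(x)$ just defined.

\paragraph{Convexity and duality.}
We use the theorem of Aumann (1965); see also Molchanov (2005, Chapter 2). It states that the integrals of the selections of a measurable, integrably bounded, nonempty compact-valued map into Euclidean space form a compact set. This set is convex if the measure is atomless or the values are convex, and its support function is the integral of the support functions.

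Apply it to the image of $\cD(m)$ under the continuous map
\[
(g_0,g_1,\sigma)\mapsto(g_0,g_1,|g_0|\sigma_1,\dots,|g_0|\sigma_L).
\]
Selections of the image lift to measurable selections of $\cD(m)$. Hence the right sides of (\ref{eq:primal}) range over a compact convex set $\mathcal I$, and so $\cK(x)$ is compact and convex.

For fixed $\sigma$, the vector $g_0$ ranges over a box, and $g_1=r\sigma$ with $0\le r\le\min_{\sigma_l>0}f_{1l}/\sigma_l$. Therefore
\[
\max_{\cD(m)}\{\zeta_0\T g_0+\zeta_1\T g_1+|g_0|\,b\T\sigma\}=H(m;\zeta,b),
\]
and $\mathcal I$ has support function $\int_JH\,dm$. Write elements of $\mathcal I$ as $(z,\rho)$ with $z=(z_{al})$. Then
\[
\max_{\cK(x)}(c\T\gamma+b\T\rho)=\max_{\gamma\in\Gamma(x),\,(z,\rho)\in\mathcal I}\ \inf_\zeta\Big[c\T\gamma+b\T\rho+\sum_{a,l}\zeta_{al}\{z_{al}-\gamma_{a1}(E_l)\}\Big].
\]
The bracket is affine in each argument, and $\Gamma(x)\times\mathcal I$ is compact and convex. The minimax theorem exchanges the maximum and the infimum and gives (\ref{eq:V}).

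The function $V$ is measurable in $x$, since the infimum may be restricted to rational $\zeta$. Part (b) follows from (a) and Aumann's theorem applied to $\cK(X)$.

For (c), the map $(w,\pi)\mapsto w/\pi$ on $\{\pi>0\}$ sends convex sets to convex sets. Also $|W|\le\pi_u$ on $\cK(x)$, so $E(W)=0$ whenever $E(\pi_u)=0$. Thus $E\,V(W-\vartheta\pi_u;X)\le0$ if and only if $E(W)/E(\pi_u)\le\vartheta$ for every compatible distribution with $E(\pi_u)>0$. \qed

\paragraph{Proof of Remark \ref{rem:overlap}.}
On $\{m<t_L:|g_1(m)|=0\}$, all susceptible treated subjects belong to stratum 4. On this set take $Q^\circ\le Q_{14}$ with cell densities $\sigma\min_{\sigma_l>0}f_{1l}/\sigma_l$, which have positive sum. Replace $Q_{11}$ by $(1-\epsilon|Q^\circ|)Q_{11}+\epsilon\pi_1Q^\circ$, and make the opposite change in $Q_{14}$. For $\pi_1>0$ and $0<\epsilon<1$, the new density of $M(1)$ in stratum 1 is positive on $(0,t_L)$. The values of $\pi_u$, $\sigma$ and $\rho$ do not change, and $\gamma$ changes by $O(\epsilon)$. \qed

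\subsection{Proof of Theorem \ref{thm:PH}}

For $m+r\in J$ the data identify
\begin{equation}\label{eq:K}
K_a(m,r)=\Pr(M\le m,\,T-M>r\mid A=a,x)=\sum_{u\in\cS_a}F_u(m)S_u(r),
\end{equation}
where $F_u=\pi_u(1-e^{-\mu_{ua}\Lambda_1})$ and $S_u=e^{-\nu_{ua}\Lambda_2}$. Call an arm separated if its two susceptible strata have positive probability and differ in both $\mu$ and $\nu$. If an arm is not separated, (\ref{eq:K}) factorizes for all $m,r$, so $M$ and $T-M$ are independent. If it is separated, the two $F_u$ are linearly independent on every interval, and so are the two $S_u$. Then $K_a$ has rank two on every square $[0,\epsilon]^2$, which implies dependence.

Work in a separated arm, with $2\epsilon\in J$, and index its two components by 1 and 2 without regard to their stratum labels. Let stars denote another parameter value with the same observed law. We only use that $\Lambda_1^*,\Lambda_2^*$ are continuous, nondecreasing and zero at the origin.

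\paragraph{Step 1: the residual lifetimes.}
Since $K_a$ has rank two, the starred arm is also separated, and $\{S_1^*,S_2^*\}$ and $\{S_1,S_2\}$ span the same space on $[0,\epsilon]$. Order the components so that $S_2=S_1^{\,k}$ and $S_2^*=(S_1^*)^{k^*}$ with $k,k^*>1$. All four functions equal one at the origin, so
\[
S_1^*=\alpha S_1+(1-\alpha)S_2,\qquad S_2^*=\beta S_1+(1-\beta)S_2
\]
for some real $\alpha,\beta$. Put $y=S_1^{\,k-1}$ and $j=(k^*-1)/(k-1)>0$. For $y$ in an interval,
\[
y^{j}\{\alpha+(1-\alpha)y\}^{k^*}=\beta+(1-\beta)y .
\]
Logarithmic differentiation gives an identity of rational functions,
\[
j+\frac{k^*(1-\alpha)y}{\alpha+(1-\alpha)y}=\frac{(1-\beta)y}{\beta+(1-\beta)y}.
\]
Letting $y\to\infty$ gives $j+k^*I(\alpha\ne1)=I(\beta\ne1)$. As $k^*>1$, this forces $\alpha=1$ and then $j=1$. Hence $S_u^*=S_u$ on $[0,\epsilon]$. By (\ref{eq:K}) and linear independence, $F_u^*=F_u$ there as well.

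\paragraph{Step 2: the component masses.}
Let $w_1,w_2$ be the masses of the two components, and let $k'=\mu_2/\mu_1\ne1$. Then $F_2=\phi(F_1)$, where
\[
\phi(z)=w_2\{1-(1-z/w_1)^{k'}\},\qquad \frac{\phi'(z)}{\phi''(z)}=\frac{z-w_1}{k'-1}.
\]
By Step 1, $\phi$ is identified on an interval. The second formula determines $w_1$ and $k'$, and the first then determines $w_2$. Scale $\Lambda_1$ and $\Lambda_2$ so that component 1 has multipliers $(1,1)$. Then $G_a=w_1\delta_{(1,1)}+w_2\delta_{(k',k)}$ is identified.

\paragraph{Step 3: the baselines and the other arm.}
Now $K_a(m,0)$ is a known strictly increasing function of $\Lambda_1(m)$, which identifies $\Lambda_1$ on $J$. For small $m>0$, $K_a(m,r)$ is a known strictly decreasing function of $\Lambda_2(r)$. With continuity, this identifies $\Lambda_2$ on $J$. The functions $(z,y)\mapsto(1-e^{-\mu z})e^{-\nu y}$, for distinct positive pairs $(\mu,\nu)$, are linearly independent on any open rectangle. So (\ref{eq:K}) identifies the mixing measure in the other arm. This proves (a).

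\paragraph{Step 4: the labels.}
The conditions in (b) are necessary, because $G_a-\pi_1\delta_{\xi_a}$ is the contribution of a single stratum and $\pi_3=1-|G_0|-|G_1|+\pi_1\ge0$.

Conversely, given such a triple, assign $G_0-\pi_1\delta_{\xi_0}$ to stratum 2 and $G_1-\pi_1\delta_{\xi_1}$ to stratum 4. In each arm, give both non-susceptible strata the true law of $T$ given $M=\infty$. The law of $(M,T)$ in each arm is unchanged. Construct the counterfactuals as in Appendix A.1, taking $\kappa_{a1}(m,\cdot)$ to be the law of $m$ plus the residual lifetime. All the assumptions then hold.

In a separated arm, $\xi_a$ must be one of the two atoms and $\pi_1$ must be its whole mass. The other arm offers at most two choices of atom, so there are at most four triples. This proves (b).

Under the hypotheses of (c), the mass of stratum 1 must lie in $\{\pi_1,\pi_2\}\cap\{\pi_1,\pi_4\}=\{\pi_1\}$. Each $G_a$ has exactly one atom of that mass. The triple is therefore unique, and (\ref{eq:med}) gives the curves. \qed

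\section{Proofs of Asymptotic Results}

\begin{cond}
The value $\theta_0$ is an interior point of a known compact set $\Theta\subset\R^d$. Each $\Lambda_{k0}$ has a continuous positive derivative $\lambda_{k0}$ on $[0,\tau_k]$.
\end{cond}
\begin{cond}
$X$ is bounded, $C\le\tau$, and $\Pr(C=\tau\mid A,X)$ is bounded away from zero.
\end{cond}
\begin{cond}
At each of $p+1$ affinely independent points in the support of $X$, the true values satisfy the following. The probabilities $\pi_1,\dots,\pi_4$ are distinct. In each arm, the two susceptible strata differ in both $\mu$ and $\nu$, and the two other strata differ in $\chi$. Finally, $|\chi_{30}-\chi_{40}|\ne|\chi_{31}-\chi_{21}|$.
\end{cond}

For $p+1$ fixed points, Condition 3 fails only on the zero sets of finitely many nonzero analytic functions of $\theta_0$. This justifies the genericity claim in Section 2.6.

The general plan below is that of Murphy (1995) and Zeng and Lin (2010). We give the details because, as in cure models, a censored subject's likelihood need not vanish when one cumulative hazard diverges. We write $P$ and $\Pn$ for the true and empirical measures, and $\mathbb G_n=\sqrt n(\Pn-P)$.

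\subsection{Identifiability}

\begin{lem}\label{lem:curve}
Let $R_j(z)=B_je^{-c_jz}(1+k_je^{-g_jz})$ for $j=0,1$, where all constants are positive and $g_0\ne g_1$. Let each $R_j^*$ be a positive combination of one or two decreasing exponentials. If $R_j=R_j^*\circ h$ on an interval for both $j$, then $h$ is affine.
\end{lem}

\begin{proof}
The function $h=(R_0^*)^{-1}\circ R_0$ is an increasing analytic bijection of $\R$, so both identities hold on $\R$. Suppose that $h$ is not affine, and assume $g_0<g_1$. Write $R_j^*$ in the same form with starred constants, taking $k_j^*=0$ and $g_j^*=\infty$ for a single exponential.

Comparing logarithms as $z\to\infty$ shows that $h$ is affine up to $o(1)$. After an affine change in the argument of the $R_j^*$, we have $h(z)=z+\epsilon(z)$ with $\epsilon\to0$, $B_j^*=B_j$ and $c_j^*=c_j$. Then
\[
c_j\epsilon(z)=\log\{1+k_j^*e^{-g_j^*h(z)}\}-\log(1+k_je^{-g_jz}).
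\]
We cannot have $(k_j^*,g_j^*)=(k_j,g_j)$, since $h$ would then be the identity. Hence $\epsilon(z)\sim Ke^{-\omega z}$ with $K\ne0$ and $\omega=\min(g_j,g_j^*)$ for both $j$. Moreover $K>0$ if $g_j^*<g_j$, and $K<0$ if $g_j^*>g_j$. Since $g_1>g_0\ge\omega$, we get $g_1^*=\omega$ and $K>0$. It follows that $g_0^*=\omega$ as well.

As $z\to-\infty$, we similarly have $h(z)=rz+b+\tilde\epsilon(z)$ with $\tilde\epsilon\to0$, $r(c_j+\omega)=c_j+g_j$, and
\[
(c_j+\omega)\tilde\epsilon(z)=\log\{1+e^{\omega h(z)}/k_j^*\}-\log(1+e^{g_jz}/k_j).
\]
The leading terms on the right cannot cancel, since that would give $R_j(z)=R_j^*(rz+b)$. So $\min(g_j,r\omega)$ does not depend on $j$, which means $r\omega\le g_0$. Because $g_j=(r-1)c_j+r\omega$ and $g_0\ne g_1$, we obtain $r>1$ and $c_0\ne c_1$. In particular $g_j>r\omega>\omega$ for both $j$.

The leading coefficient of $\epsilon$ is therefore $k_j^*/c_j$, and that of $\tilde\epsilon$ is $e^{\omega b}/\{k_j^*(c_j+\omega)\}$. Neither can depend on $j$. Thus $c_0(c_0+\omega)=c_1(c_1+\omega)$, contradicting $c_0\ne c_1$.
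\end{proof}

\begin{lem}\label{lem:id}
Let the $\Lambda_k^*$ be continuous and nondecreasing on $[0,\tau_k)$ and zero at the origin. If $(\theta^*,\Lambda^*)$ gives the true observed law, then $\theta^*=\theta_0$ and $\Lambda_k^*=\Lambda_{k0}$ on $[0,\tau_k)$.
\end{lem}

\begin{proof}
By continuity in $x$, the functions $K_a$ and $\Pr(M=\infty,T\le s\mid A=a,x)$ agree under the two parameter values at each point in Condition 3. At such a point, Appendix A.2 shows that $\pi_u$, $\mu_{ua}\Lambda_1$ and $\nu_{ua}\Lambda_2$ agree.

Put $R_a(z)=\sum_{u\notin\cS_a}\pi_ue^{-\chi_{ua}z}$. Then $\Pr(M=\infty,T\le s\mid A=a,x)=R_a(0)-R_a\{\Lambda_3(s)\}$, and $R_a^*(0)=R_a(0)$. Hence $R_a\circ\Lambda_{30}=R_a^*\circ\Lambda_3^*$ for both arms. By Lemma \ref{lem:curve}, $\Lambda_3^*$ is a multiple of $\Lambda_{30}$. Exponentials are linearly independent and the $\pi_u$ are distinct, so the products $\chi_{ua}\Lambda_3$ agree too.

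Affine independence of the points now shows that $\alpha_u^*=\alpha_{u0}$, and that each $\eta_{kua}^*$ differs from its true value only by an intercept depending on $k$. The normalization makes that intercept zero.
\end{proof}

Let $\mathcal H=\R^d\times\prod_kBV[0,\tau_k]$, where $BV$ carries the supremum norm plus total variation. For $\omega=(v,h_1,h_2,h_3)\in\mathcal H$, consider the path $\theta+\epsilon v$, $(1+\epsilon h_k)\,d\Lambda_k$. Regard $\ell=\log\Psi$ as a function of $\theta$ and $s_k=\Lambda_k(Z_k)$, and let $\partial_k=\partial/\partial s_k$. The score of the path is
\[
\psi_{\theta,\Lambda}[\omega]=\sum_k\Delta_kh_k(Z_k)+B,\qquad B=v\T\partial_\theta\ell+\sum_k\partial_k\ell\int_0^{Z_k}h_k\,d\Lambda_k .
\]
Write $\psi_0$ for the score at the true value.

\begin{lem}\label{lem:info}
If $\psi_0[\omega]=0$ almost surely, then $v=0$ and $\int_0^th_k\,d\Lambda_{k0}=0$ for all $t\le\tau_k$ and all $k$.
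\end{lem}

\begin{proof}
Let dots denote derivatives along the path at the true value. Consider $K_a(m,r)$, for $m+r<\tau$ and $r<\tau_2$, and $\Pr(M=\infty,T\le s\mid A=a,x)$. By inverse weighting for censoring, each is the conditional mean of a bounded function of the data that does not vary along the path. Their derivatives therefore vanish for almost every $x$, and by continuity at the points in Condition 3.

Fix such a point and an arm, and index its susceptible strata by 1 and 2. Near the origin, $\sum_u(\dot F_uS_u+F_u\dot S_u)=0$. The $F_u$ are linearly independent, so $\dot S_u=b_{u1}S_1+b_{u2}S_2$ for some constants $b_{uu'}$. With $y=\Lambda_{20}(r)$ we also have
\[
\frac{\dot S_u}{\nu_uS_u}=-\frac{\dot\nu_u}{\nu_u}\,y-\dot\Lambda_2 .
\]
Subtract the two equations and put $g=\nu_2-\nu_1\neq0$. Then $b_{12}e^{-gy}/\nu_1-b_{21}e^{gy}/\nu_2$ is affine in $y$, so $b_{12}=b_{21}=0$. Since $\dot S_u(0)=0$, we get $\dot S_u=0$, and then $\dot F_u=0$.

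With $z=\Lambda_{10}(m)$, the equation $\dot F_u=0$ reads
\[
\frac{\dot\pi_u}{\pi_u\mu_u}(e^{\mu_uz}-1)+\frac{\dot\mu_u}{\mu_u}\,z+\dot\Lambda_1=0 .
\]
Subtracting again and using $\mu_1\ne\mu_2$ gives $\dot\pi_u=0$. Near the origin we conclude that $\dot\mu_u/\mu_u=-\dot\Lambda_1/\Lambda_{10}$ and $\dot\nu_u/\nu_u=-\dot\Lambda_2/\Lambda_{20}$. These ratios are thus the same for all strata, arms and points. Affine independence and the normalization give $\dot\alpha_u=\dot\eta_{1ua}=\dot\eta_{2ua}=0$. Then $\dot K_a(m,0)=0$ gives $\dot\Lambda_1=0$ on $[0,\tau_1]$, and $\dot K_a(m,r)=0$ gives $\dot\Lambda_2=0$ on $[0,\tau_2]$.

For the non-susceptible strata, put $z=\Lambda_{30}(s)$. In each arm,
\[
-\frac{\dot\Lambda_3(s)}{z}=\frac{\sum_{u\notin\cS_a}\pi_u\dot\chi_{ua}e^{-\chi_{ua}z}}{\sum_{u\notin\cS_a}\pi_u\chi_{ua}e^{-\chi_{ua}z}} .
\]
The right sides for the two arms are analytic in $z$, so they agree on $\R$. If the two ratios $\dot\chi_{ua}/\chi_{ua}$ in arm $a$ are equal, the right side is constant. Otherwise it approaches its limit at the exact rate $e^{-g_az}$, where $g_a$ is the gap between the two $\chi_{ua}$. Since $g_0\ne g_1$, both right sides are constant. All the ratios therefore equal $-\dot\Lambda_3/\Lambda_{30}$, and the normalization makes them zero.
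\end{proof}

\subsection{Existence and Consistency}

Choose $c>0$ so that all multipliers are at least $2c$ for $\theta\in\Theta$ and $x$ in the support of $X$. Put
\[
\Phi_k=(1-e^{-c\Lambda_k})/c,\qquad \Psi^\circ=\Psi\exp\Big\{c\sum_k\Delta_k\Lambda_k(Z_k)\Big\}.
\]
The function $\Psi^\circ$ is bounded and extends continuously to $\Lambda_k(Z_k)\in[0,\infty]$. Also
\[
\Lambda_k\{t\}e^{-c\Lambda_k(t)}\le\min\big[\Phi_k\{t\},\ \Lambda_k\{t\}e^{-c\Lambda_k\{t\}}\big].
\]
The second bound shows that the likelihood tends to zero when any jump tends to $0$ or $\infty$. A maximizer therefore exists. Almost surely there are no tied event times.

Let $e_k$ be the density of $t\mapsto\Pr(\Delta_k=1,Z_k\le t)$. By Conditions 1 and 2 it is bounded and bounded away from zero on $[0,\tau_k]$. Let $\tilde\Lambda_k$ jump by $\lambda_{k0}(t)/\{ne_k(t)\}$ at each event time of type $k$. Then $\tilde\Lambda_k\to\Lambda_{k0}$ uniformly, almost surely. Comparing likelihoods gives
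\begin{equation}\label{eq:comp}
\sum_k\Pn\Delta_k\log\frac{\lambda_{k0}}{e_k}(Z_k)+\Pn\log\Psi(\theta_0,\tilde\Lambda)
\le\sum_k\Pn\Delta_k\log(n\hat\Phi_k\{Z_k\})+\Pn\log\Psi^\circ(\hat\theta,\hat\Lambda).
\end{equation}

Fix a sample point at which the uniform laws of large numbers used here hold. By Helly's theorem, every subsequence has a further subsequence along which $\hat\theta\to\theta^*$ and $\hat\Lambda_k\to\Lambda_k^*$ pointwise, with values in $[0,\infty]$. For any continuous $q>0$, the inequality $\log s\le s-1$ gives
\[
\Pn\Delta_k\log(n\hat\Phi_k\{Z_k\})\le\int q\,d\hat\Phi_k-\Pn\Delta_k\{1+\log q(Z_k)\}
\ \longrightarrow\ \int q\,d\Phi_k^*-\int(1+\log q)e_k\,dt .
\]
By approximation in $L^1(d\Phi_k^*+dt)$, this bound on the upper limit extends to Borel $q$ lying between two positive constants. Let $\phi_k^*$ be the almost-everywhere derivative of $\Phi_k^*$. Take $q=1/K$ on a Lebesgue-null set carrying the singular part of $\Phi_k^*$, and elsewhere take $e_k/\phi_k^*$ truncated to $[1/K,K]$. Letting $K\to\infty$ bounds the upper limit by $\int e_k\log(\phi_k^*/e_k)\,dt$.

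The functions $\max(\log\Psi^\circ,-K)$ form a Glivenko--Cantelli class. Indeed, they are uniformly continuous transformations of linear forms in $X$ and of the monotone functions $e^{-\Lambda_k(Z_k)}$. Dominated convergence, followed by $K\to\infty$, bounds the upper limit of the last term in (\ref{eq:comp}) by $P\log\Psi^\circ(\theta^*,\Lambda^*)$.

The left side of (\ref{eq:comp}) has a finite limit, so $\phi_k^*>0$ almost everywhere. Thus $\Lambda_k^*$ is finite on $[0,\tau_k)$, and $\phi_k^*=\lambda_k^*e^{-c\Lambda_k^*}$, where $\lambda_k^*$ is the almost-everywhere derivative of $\Lambda_k^*$. In the limit, (\ref{eq:comp}) becomes
\[
P\log(\cL^*/\cL_0)\ge0,\qquad \cL^*=\prod_k\lambda_k^*(Z_k)^{\Delta_k}\,\Psi(\theta^*,\Lambda^*).
\]

Let $\Lambda_k^\dagger(t)=\int_0^t\lambda_k^*\le\Lambda_k^*(t)$, and let $\cL^\dagger$ be the likelihood at $(\theta^*,\Lambda^\dagger)$. Since $\Psi$ is nonincreasing in each $\Lambda_k(Z_k)$, we have $\cL^*\le\cL^\dagger$. Since $\cL^\dagger$ is the likelihood of an observed-data law, Jensen's inequality gives $P\log(\cL^\dagger/\cL_0)\le0$. Hence $\cL^*=\cL^\dagger=\cL_0$ almost surely, and Lemma \ref{lem:id} gives $\theta^*=\theta_0$ and $\Lambda^\dagger=\Lambda_0$.

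With positive probability, $Z_k=\tau_k$ and $\Psi$ is strictly decreasing in $\Lambda_k(\tau_k)$. So $\Lambda_k^*(\tau_k)=\Lambda_k^\dagger(\tau_k)$. The difference $\Lambda_k^*-\Lambda_k^\dagger$ is nonnegative and nondecreasing, so it vanishes. Monotone functions that converge pointwise to a continuous limit converge uniformly. This proves consistency.

\subsection{Asymptotic Normality}

We use Theorem 19.26 of van der Vaart (1998). Suppose that the functions $\psi_\vartheta[\omega]$, for $\vartheta$ near $\vartheta_0$ and $\omega$ in an index set, form a Donsker class with finite envelope, and are $L^2(P)$-continuous at $\vartheta_0$ uniformly in $\omega$. Suppose that $\vartheta\mapsto P\psi_\vartheta$ vanishes at $\vartheta_0$ and has there a Fr\'echet derivative $\mathcal V$ that is continuously invertible on its range. The theorem states that a consistent zero $\hat\vartheta$ of $\Pn\psi_\vartheta$ satisfies $\sqrt n\,\mathcal V(\hat\vartheta-\vartheta_0)=-\mathbb G_n\psi_{\vartheta_0}+o_P(1)$ uniformly in $\omega$.

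Take $\vartheta=(\theta,\Lambda)$, with the Euclidean and supremum norms, and let $\omega$ range over the unit ball of $\mathcal H$. For large $n$, $\hat\theta$ is interior to $\Theta$, so $\Pn\psi_{\hat\vartheta}[\omega]=0$ for all $\omega$.

Near $\vartheta_0$, $\ell$ has bounded derivatives of every order. The functions $h_k$, $\Lambda_k$ and $\int_0^\cdot h_k\,d\Lambda_k$ have uniformly bounded variation. The scores are thus Lipschitz transformations of bounded Donsker classes, and so form a bounded Donsker class. Integration by parts gives
\[
\sup_t\Big|\int_0^th_k\,d(\Lambda_k-\Lambda_{k0})\Big|\le2\|h_k\|_{BV}\|\Lambda_k-\Lambda_{k0}\|_\infty .
\]
This yields the $L^2$-continuity and, by Taylor expansion, Fr\'echet differentiability.

For an increment $D=(D_\theta,D_1,D_2,D_3)$, put $\langle D,\omega\rangle=D_\theta\T v+\sum_k\int h_k\,dD_k$. The derivative is $\mathcal VD[\omega]=-\langle D,\mathcal J\omega\rangle$, where $\mathcal J:\mathcal H\to\mathcal H$ has components
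\[
(\mathcal J\omega)_\theta=-P\,\partial_\theta B,\qquad (\mathcal J\omega)_k(t)=w_k(t)h_k(t)-P\{I(Z_k\ge t)\,\partial_kB\}.
\]
Here $w_k(t)=-P\{I(Z_k\ge t)\,\partial_k\ell\}$, everything is evaluated at $\vartheta_0$, and the integrals in $B$ are held fixed when $B$ is differentiated.

Since $\partial_k\ell\le0$, the function $w_k$ is nonincreasing. Condition 2 and $\tau_2<\tau$ give $w_k(\tau_k)>0$. Multiplication by $w_k$ is therefore invertible on $BV$. The remaining terms depend on $h_k$ only through $\int_0^\cdot h_k\,d\Lambda_{k0}$, and this map is compact into the continuous functions by the Arzel\`a--Ascoli theorem. Also, $\xi\mapsto P\{I(Z_k\ge\cdot)\,\xi\}$ is bounded from $L^\infty(P)$ into $BV$. Hence $\mathcal J$ is an invertible operator plus a compact one.

Differentiating the zero-mean property of the score along a path gives
\begin{equation}\label{eq:info}
P\,\psi_0[\omega]\psi_0[\omega']=v'{}\T(\mathcal J\omega)_\theta+\sum_k\int(\mathcal J\omega)_k\,h_k'\,d\Lambda_{k0},\qquad \omega'=(v',h_1',h_2',h_3').
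\end{equation}
If $\mathcal J\omega=0$, then $\psi_0[\omega]=0$ almost surely. By Lemma \ref{lem:info}, $v=0$ and $B$ vanishes identically. Then $w_kh_k=0$ everywhere, so $\omega=0$. The Fredholm alternative shows that $\mathcal J$ is continuously invertible, and hence so is $\mathcal V$ on its range. We conclude that
\[
\sqrt n\,\langle\hat\vartheta-\vartheta_0,\omega\rangle=\mathbb G_n\psi_0[\mathcal J^{-1}\omega]+o_P(1)
\]
uniformly over bounded sets of $\omega$. Taking $h_k=I(\cdot\le t)$ gives the stated weak convergence. By (\ref{eq:info}), the influence function $\psi_0[\mathcal J^{-1}\omega]$ is both a score and a gradient of $\langle\vartheta,\omega\rangle$. It is therefore the efficient influence function.

Finally, each conditional effect is a linear combination of terms $e^{-\chi\Lambda_3(t)}$ and of integrals $\int_0^tF\,dG$ as in (\ref{eq:med}). Here $F$ and $G$ are monotone functions with values in $[0,1]$ that depend smoothly on $\vartheta$. Write
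\[
\int\hat F\,d\hat G-\int F\,dG=\int(\hat F-F)\,dG+\int F\,d(\hat G-G)+\int(\hat F-F)\,d(\hat G-G).
\]
The first two terms are continuous linear functionals of $\hat F-F$ and $\hat G-G$. The last is $o_P(n^{-1/2})$, because $\sqrt n(\hat F-F)$ has a tight limit with continuous paths, while $\hat G-G$ has bounded variation and tends to zero uniformly. These expansions are uniform over bounded sets of $x$, and they give asymptotic normality of the conditional effects.

As functions of $x$, the estimated effects and weights converge uniformly and have bounded derivatives of every order on a ball containing the support of $X$. They therefore lie in a Donsker class. Averaging over the $X_i$ adds one asymptotically linear term, and the delta method for a ratio gives the result for the marginal effects. \qed

\begin{thebibliography}{99}
\bibitem{} Aumann, R. J. (1965). Integrals of set-valued functions. \emph{J. Math. Anal. Appl.} 12, 1--12.
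\bibitem{} Beresteanu, A., Molchanov, I. and Molinari, F. (2011). Sharp identification regions in models with convex moment predictions. \emph{Econometrica} 79, 1785--1821.
\bibitem{} Cheng, C. and Li, F. (2025). Identification and multiply robust estimation in causal mediation analysis across principal strata. \emph{J. R. Statist. Soc. B}, doi:10.1093/jrsssb/qkaf037.
\bibitem{} Deng, Y., Wang, Y. and Zhou, X.-H. (2024). Direct and indirect treatment effects in the presence of semicompeting risks. \emph{Biometrics} 80, ujae032.
\bibitem{} Dinkelbach, W. (1967). On nonlinear fractional programming. \emph{Management Sci.} 13, 492--498.
\bibitem{} Fine, J. P., Jiang, H. and Chappell, R. (2001). On semi-competing risks data. \emph{Biometrika} 88, 907--919.
\bibitem{} Frangakis, C. E. and Rubin, D. B. (2002). Principal stratification in causal inference. \emph{Biometrics} 58, 21--29.
\bibitem{} Gao, F., Xia, F. and Chan, K. C. G. (2020). Defining and estimating subgroup mediation effects with semi-competing risks data. arXiv:2010.00061. Published with a revised title in \emph{Statist. Sinica} 33 (2023), 2495--2517.
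\bibitem{} Hall, P. and Zhou, X.-H. (2003). Nonparametric estimation of component distributions in a multivariate mixture. \emph{Ann. Statist.} 31, 201--224.
\bibitem{} Honor\'e, B. E. (1993). Identification results for duration models with multiple spells. \emph{Rev. Econ. Stud.} 60, 241--246.
\bibitem{} Horowitz, J. L. and Manski, C. F. (1995). Identification and robustness with contaminated and corrupted data. \emph{Econometrica} 63, 281--302.
\bibitem{} Huang, Y.-T. (2021). Causal mediation of semicompeting risks. \emph{Biometrics} 77, 1143--1154.
\bibitem{} Imai, K. (2008). Sharp bounds on the causal effects in randomized experiments with ``truncation-by-death''. \emph{Statist. Probab. Lett.} 78, 144--149.
\bibitem{} Molchanov, I. (2005). \emph{Theory of Random Sets}. Springer.
\bibitem{} Murphy, S. A. (1995). Asymptotic theory for the frailty model. \emph{Ann. Statist.} 23, 182--198.
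\bibitem{} Nevo, D. and Gorfine, M. (2022). Causal inference for semi-competing risks data. \emph{Biostatistics} 23, 1115--1132.
\bibitem{} Ohnishi, Y. (2026). Sharp bounds for population and principal effects under latent sequential ignorability. arXiv:2610.14330.
\bibitem{} Semenova, V., Khandamiryan, G. and Korobka, Y. (2026). Efficient estimation of sharp bounds in a class of potential outcomes models. arXiv:2612.38350.
\bibitem{} Tong, J., Kahan, B., Harhay, M. O. and Li, F. (2025). Semiparametric principal stratification analysis beyond monotonicity. arXiv:2501.17514.
\bibitem{} Torrini, E., Amico, M., Molinari, N. and Berenfeld, C. (2026). A Bayesian approach to causal cure models. arXiv:2607.19050.
\bibitem{} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem{} Zeng, D. and Lin, D. Y. (2010). A general asymptotic theory for maximum likelihood estimation in semiparametric regression models with censored data. \emph{Statist. Sinica} 20, 871--910.
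\bibitem{} Zhang, J. L. and Rubin, D. B. (2003). Estimation of causal effects via principal stratification when some outcomes are truncated by ``death''. \emph{J. Educ. Behav. Statist.} 28, 353--368.
\bibitem{} Zhang, J. L., Rubin, D. B. and Mealli, F. (2009). Likelihood-based analysis of causal effects of job-training programs using principal stratification. \emph{J. Am. Statist. Ass.} 104, 166--176.
\end{thebibliography}
\end{document}
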